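\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{hyperref}

\title[Regularity of noncommutative products]
{A short proof of regularity for noncommutative products of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\ccR}{\mathcal{R}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Dubois-Violette and Landi that the coordinate algebra of a noncommutative product $\IR^{N_1}\times_R\IR^{N_2}$ is Koszul and Gorenstein of global dimension $N_1+N_2$, with classical Poincar\'e series. The Yang--Baxter condition makes certain operators on tensor powers commute. Their product carries the Koszul complex of a polynomial algebra onto that of the noncommutative product. The Gorenstein property then comes from ordering the generators of the Koszul dual in two ways.
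\end{abstract}

\maketitle

\tableofcontents
\parskip = 1 ex

\section{Introduction and motivations}

Noncommutative products $\IR^{N_1}\times_R\IR^{N_2}$ were introduced by Dubois-Violette and Landi in \cite{dvl1}, where they serve as ambient spaces for noncommutative spheres and quaternionic tori. The coordinate algebra $\ca_R$ has two families of generators. Each family is commutative, and a matrix $R$ prescribes how to move one past the other. The basic structural result \cite[Theorem~2.3]{dvl1} is that, under a reality condition and a Yang--Baxter condition, $\ca_R$ is Koszul and Gorenstein, with the global dimension and the Poincar\'e series of a polynomial algebra in $N_1+N_2$ variables.

In \cite{dvl1}, and again in \cite{dvl2}, this is deduced from Gurevich's theory of Hecke symmetries \cite{gu90} (see also \cite{wa93}). Written out, that route has three separate parts. Koszulity comes from a deformed exterior differential and a homotopy formula. The Poincar\'e series comes from an argument that monomials can be reordered without ambiguity. The Gorenstein property comes from the Frobenius theorem for Hecke symmetries, for which see \cite[Theorem~2.5]{sk21}.

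Here the first two parts are replaced by one observation. The relations of $\ca_R$ are the images of the commutators under an operator $F$, and the copies $F_{ij}$ of this operator on a tensor power commute with each other. Their product therefore turns the classical relations into those of $\ca_R$ in all positions at once. The third part is replaced by a comparison of two monomial bases of the Koszul dual. Apart from linear algebra, we use only the exactness of the Koszul complex of a polynomial algebra, and the fact that the global dimension of a connected graded algebra can be read off from its trivial module.

The product of the $F_{ij}$ is an instance of the intertwiner for twisted $R$-matrices in the work of Kulish and Mudrov \cite[\S4]{km98}, and Jones-Healey \cite{jh23} has used intertwiners of this kind to compare Koszul complexes. What we add is that the algebras $\ca_R$ admit such an intertwiner for a very simple reason, and that the whole theorem follows from it. Related work is discussed further in the remarks after Theorem~\ref{main}.

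\subsubsection*{Notation}
The ground field is $\IC$, and $N=N_1+N_2$. As in \cite{dvl1}, the indices $\lambda,\mu,\nu,\rho$ take the values $1,\dots,N_1$, and $\alpha,\beta,\gamma,\delta$ the values $1,\dots,N_2$. A Greek index, or the index $c\in\{1,\dots,N\}$, is summed when it occurs both up and down. Conventions on Koszul complexes are collected in Appendix~\ref{app}.

\section{The quadratic algebras and their relations}

\subsection{Definitions and assumptions}
Let $E=E_1\oplus E_2$, where $E_1$ has basis $(x_1^\lambda)$ and $E_2$ has basis $(x_2^\alpha)$. The algebra $\ca=\ca_R$ is $T(E)/(I)$, with $I\subset E\ot E$ the span of the relations
\begin{equation}\label{rel}
x_1^\lambda x_1^\mu=x_1^\mu x_1^\lambda,\qquad
x_2^\alpha x_2^\beta=x_2^\beta x_2^\alpha,\qquad
x_1^\lambda x_2^\alpha=R^{\lambda\alpha}_{\beta\mu}\,x_2^\beta x_1^\mu .
\end{equation}
In terms of the dual basis $(\theta^1_\lambda,\theta^2_\alpha)$ of $E^*$, the Koszul dual $\ca^!=T(E^*)/(I^\perp)$ has relations
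\begin{equation}\label{dual}
\theta^1_\lambda\theta^1_\mu=-\theta^1_\mu\theta^1_\lambda,\qquad
\theta^2_\alpha\theta^2_\beta=-\theta^2_\beta\theta^2_\alpha,\qquad
\theta^2_\beta\theta^1_\mu=-R^{\lambda\alpha}_{\beta\mu}\,\theta^1_\lambda\theta^2_\alpha .
\end{equation}
When the two families need not be distinguished, we write $(x^c)$ and $(\theta_c)$ for these bases.

Two assumptions are made on $R$ in \cite{dvl1}. The first is the reality condition
\begin{equation}\label{real}
\overline{R}^{\lambda\alpha}_{\beta\mu}\,R^{\mu\beta}_{\gamma\nu}=\delta^\lambda_\nu\,\delta^\alpha_\gamma ,
\end{equation}
under which the $*$-conjugates of the relations \eqref{rel} already lie in $I$. The second concerns the operator $\ccR$ on $E\ot E$ which is the flip on $E_1\ot E_1$ and on $E_2\ot E_2$, and is given on the mixed summands by
$$
\ccR(x_1^\lambda\ot x_2^\alpha)=R^{\lambda\alpha}_{\beta\mu}\,x_2^\beta\ot x_1^\mu,\qquad
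\ccR(x_2^\alpha\ot x_1^\lambda)=\overline{R}^{\lambda\alpha}_{\beta\mu}\,x_1^\mu\ot x_2^\beta .
$$
It is the Yang--Baxter equation $\ccR_{12}\ccR_{23}\ccR_{12}=\ccR_{23}\ccR_{12}\ccR_{23}$, which is imposed in \cite{dvl1} in the form of six identities for $R$ and $\overline{R}$. We need two of them:
\begin{align}
R^{\lambda\alpha}_{\gamma\rho}\,R^{\rho\beta}_{\delta\mu}
&=R^{\lambda\beta}_{\delta\rho}\,R^{\rho\alpha}_{\gamma\mu}, \label{yb1}\\
R^{\lambda\alpha}_{\gamma\nu}\,R^{\mu\gamma}_{\beta\rho}
&=R^{\mu\alpha}_{\gamma\rho}\,R^{\lambda\gamma}_{\beta\nu}. \label{yb2}
\end{align}
They are the Yang--Baxter equation evaluated on $x_1^\lambda\ot x_2^\alpha\ot x_2^\beta$ and on $x_1^\mu\ot x_1^\lambda\ot x_2^\alpha$, respectively. In what follows, only \eqref{real}, \eqref{yb1} and \eqref{yb2} are assumed.

\subsection{A commuting family of operators}
Define an operator $F$ on $E\ot E$ by
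$$
F(x_2^\alpha\ot x_1^\lambda)=R^{\lambda\alpha}_{\beta\mu}\,x_2^\beta\ot x_1^\mu
$$
on $E_2\ot E_1$, and as the identity on the other three summands $E_k\ot E_l$. By \eqref{real} it is invertible. Let $I^0\subset E\ot E$ be the span of the commutators $x\ot y-y\ot x$, which are the relations of the polynomial algebra $S(E)$. Then \eqref{rel} reads
\begin{equation}\label{FI}
I=F(I^0).
\end{equation}
For $1\le i<j\le n$, let $F_{ij}$ denote $F$ acting on the factors $i$ and $j$ of $E^{\ot n}$.

\begin{lemm}\label{comm}
The operators $F_{ij}$ commute with each other.
\end{lemm}
\begin{proof}
They preserve each summand $E_{k_1}\ot\dots\ot E_{k_n}$, and on it $F_{ij}$ is the identity unless $(k_i,k_j)=(2,1)$. Operators acting on disjoint pairs of factors commute. This leaves two cases, according to whether the shared factor is $E_1$ or $E_2$:
$$
F_{13},\ F_{23}\quad\text{on}\quad E_2\ot E_2\ot E_1,
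\qquad\qquad
F_{12},\ F_{13}\quad\text{on}\quad E_2\ot E_1\ot E_1 .
$$
In these cases the definition of $F$ gives
\begin{align*}
[F_{23},F_{13}]\,(x_2^\alpha\ot x_2^\beta\ot x_1^\lambda)
&=\big(R^{\lambda\alpha}_{\gamma\rho}R^{\rho\beta}_{\delta\mu}
-R^{\lambda\beta}_{\delta\rho}R^{\rho\alpha}_{\gamma\mu}\big)\,x_2^\gamma\ot x_2^\delta\ot x_1^\mu ,\\
[F_{13},F_{12}]\,(x_2^\alpha\ot x_1^\lambda\ot x_1^\mu)
&=\big(R^{\lambda\alpha}_{\gamma\nu}R^{\mu\gamma}_{\beta\rho}
-R^{\mu\alpha}_{\gamma\rho}R^{\lambda\gamma}_{\beta\nu}\big)\,x_2^\beta\ot x_1^\nu\ot x_1^\rho ,
\end{align*}
and these vanish by \eqref{yb1} and \eqref{yb2}.
\end{proof}

\subsection{Comparison with the classical relations}
Fix $n$. For $1\le i<n$, let
$$
I_i=E^{\ot(i-1)}\ot I\ot E^{\ot(n-i-1)}\subset E^{\ot n},
$$
and define $I^0_i$ from $I^0$ in the same way. Thus $I_i^0=\im(1-\tau_i)$, where $\tau_i$ exchanges the factors $i$ and $i+1$.

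\begin{prop}\label{omega}
The invertible operator $\Omega=\prod_{k<l}F_{kl}$ on $E^{\ot n}$ satisfies
$$
\Omega(I^0_i)=I_i\qquad\text{for all }\ 1\le i<n .
$$
\end{prop}
\begin{proof}
By Lemma~\ref{comm} the order of the factors is irrelevant. Write $\Omega=F_{i,i+1}\,G$, with $G$ the product of the remaining ones. Conjugation by $\tau_i$ permutes these: it exchanges $F_{k,i}$ with $F_{k,i+1}$ for $k<i$, exchanges $F_{i,l}$ with $F_{i+1,l}$ for $l>i+1$, and fixes the rest. So the invertible operator $G$ commutes with $\tau_i$, and hence maps $I^0_i=\im(1-\tau_i)$ onto itself. Finally $F_{i,i+1}(I^0_i)=I_i$ by \eqref{FI}.
\end{proof}

\section{Regularity of the noncommutative products}

\subsection{The Koszul complexes}
We write $K(\ca)=\ca\ot\ca^{!*}$ and $\widetilde K(\ca)=\ca^{!*}\ot\ca$ for the left and the right Koszul complex.

\begin{coro}\label{kos}
As complexes of vector spaces, $K(\ca)\simeq K(S(E))$ and $\widetilde K(\ca)\simeq\widetilde K(S(E))$. In particular, both have homology $\IC$ in degree $0$ and no other homology. Moreover,
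\begin{equation}\label{dim}
\dim\ca_n=\binom{N+n-1}{n},\qquad \dim\ca^!_n=\binom{N}{n}.
\end{equation}
\end{coro}
\begin{proof}
Fix the total degree $n$, and for $0\le p\le n$ consider the subspaces
$$
X_p=\bigcap_{i>p}I_i,\qquad Y_p=\sum_{i<p}I_i
$$
of $E^{\ot n}$ (an empty intersection is $E^{\ot n}$ and an empty sum is $0$). By the definitions,
$$
\ca_p\ot\ca^{!*}_{n-p}=X_p/(X_p\cap Y_p),
$$
and the differential of $K(\ca)$ is induced by the inclusion $X_p\subset X_{p+1}$. The complex $K(S(E))$ is built in the same way from the $I^0_i$. By Proposition~\ref{omega}, the operator $\Omega$ therefore induces an isomorphism between the two in total degree $n$. The terms $p=n$ and $p=0$ give $\ca_n\simeq S^n(E)$ and $\ca^{!*}_n\simeq\Lambda^n(E)$, whence \eqref{dim}. For $\widetilde K$, interchange the conditions $i>p$ and $i<p$. The homology of the classical complexes is recalled in Appendix~\ref{app}.
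\end{proof}

\subsection{Poincar\'e duality}
By \eqref{dim}, the algebra $\ca^!$ has dimension $2^N$, it vanishes in degrees above $N$, and $\ca^!_N$ is a line. Fix a nonzero linear form $w$ on this line.

\begin{prop}\label{frob}
For $0\le n\le N$, the map
$$
\phi:\ca^!_n\to\ca^{!*}_{N-n},\qquad \phi(u)(v)=w(vu),
$$
is bijective.
\end{prop}
\begin{proof}
For $U\subset\{1,\dots,N_1\}$ and $V\subset\{1,\dots,N_2\}$, let $\theta^1_U$ and $\theta^2_V$ be the products of the corresponding generators in increasing order. Since $R$ is invertible, the last relation in \eqref{dual} can be used in either direction. So each of the families
$$
(\theta^1_U\,\theta^2_V)_{U,V}\qquad\text{and}\qquad(\theta^2_V\,\theta^1_U)_{U,V}
$$
spans $\ca^!$. Each has $2^N$ members and is therefore a basis. Note also that, by \eqref{dual}, $\ca^!$ is bigraded by the degrees in $\theta^1$ and in $\theta^2$.

Suppose that $z\in\ca^!$ satisfies $\theta_c z=0$ for all $c$. Expand $z$ in the first basis. The equation $\theta^1_\lambda z=0$ says that only terms with $\lambda\in U$ occur. As this holds for all $\lambda$, the element $z$ has degree $N_1$ in $\theta^1$. Expanding in the second basis shows likewise that $z$ has degree $N_2$ in $\theta^2$. Hence $z\in\ca^!_N$.

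Now let $0\ne u\in\ca^!_n$, and let $v$ be a word in the generators, possibly empty, of maximal length such that $vu\neq0$. The preceding paragraph applies to $z=vu$. Thus $v$ has length $N-n$ and $w(vu)\ne0$. So $\phi$ is injective, and it is bijective by \eqref{dim}.
\end{proof}

\subsection{The regularity theorem}
We can now prove \cite[Theorem~2.3]{dvl1}.

\begin{theo}\label{main}
Let $R$ satisfy \eqref{real}, \eqref{yb1} and \eqref{yb2}. Then $\ca=\ca_R$ is a Koszul and Gorenstein algebra of global dimension $N_1+N_2$ and of polynomial growth, with Poincar\'e series
$$
P_{\ca}(t)=\frac{1}{(1-t)^{N_1+N_2}},\qquad P_{\ca^!}(t)=(1+t)^{N_1+N_2}.
$$
\end{theo}
\begin{proof}
Corollary~\ref{kos} gives Koszulity, the two series, and the bound $\dim\ca_n\le(n+1)^{N-1}$. In particular $K(\ca)$ is a free resolution of $\IC$ of length $N$. So $\Ext^\bullet_\ca(\IC,\ca)$ is the cohomology of $L(\ca)=\Hom_\ca(K(\ca),\ca)=\ca^!\ot\ca$.

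For $u\in\ca^!_n$ and $v\in\ca^!_{N-n-1}$ we have
$$
\phi(\theta_c u)(v)=w(v\,\theta_c\,u)=\phi(u)(v\,\theta_c).
$$
In view of the formulas \eqref{diff} for the differentials, this says that $\phi\ot1$ is a map of complexes from $L(\ca)$ to $\widetilde K(\ca)$, sending degree $n$ to degree $N-n$. It is an isomorphism by Proposition~\ref{frob}. Hence, by Corollary~\ref{kos},
$$
\Ext^n_\ca(\IC,\ca)\simeq H_{N-n}\big(\widetilde K(\ca)\big)=
\begin{cases}\IC&\text{if } n=N,\\ 0&\text{otherwise,}\end{cases}
$$
which is the Gorenstein property. Since $\IC$ has a free resolution of length $N$ and $\Ext^N_\ca(\IC,\ca)\ne0$, its projective dimension is $N$. This is then the global dimension of $\ca$.
\end{proof}

\begin{rema}
Condition \eqref{real} entered the proof only through the invertibility of $F$. The theorem thus holds for the algebra with relations \eqref{rel} whenever $R$ is invertible and satisfies \eqref{yb1} and \eqref{yb2}. Also, the ordered monomials in the $x^c$ span $\ca$, so by \eqref{dim} they form a basis. This fact, from which the Poincar\'e series is computed in \cite{dvl1,dvl2}, is here a consequence.
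\end{rema}

\begin{rema}
Twisting goes back to Drinfeld \cite{dr90} and Reshetikhin \cite{re90}. The description of Koszul complexes by the subspaces $I_i$ is standard \cite[Chapter~2]{pp05}. Under additional Euclidean conditions on $R$, the identities \eqref{yb1} and \eqref{yb2} are expressed by commuting matrices in \cite[\S4.2]{dvl2}. Proposition~\ref{frob} says that $\ca^!$ is a Frobenius algebra (compare \cite{oo22} on twisted tensor products of such algebras). The passage from there to the Gorenstein property, which we have written out, is one direction of Smith's criterion \cite{sm96}.
\end{rema}

\begin{rema}
Two general theories offer other ways to the theorem. One may first show that $\ca$ is a twisted tensor product of two polynomial algebras, and then invoke results on the Koszulity \cite{cg17} and the regularity of such products (see the theorem of Wang, Shen and Lu recalled in \cite{szl17}). Or one may first realise $\ca$ as a twist of $S(E)$ by a $2$-cocycle of a Hopf algebra, and then invoke the invariance theorems of \cite{jh23,hn22}. The proof above needs neither these preliminary constructions nor the general theorems.
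\end{rema}

\begin{rema}
The Calabi--Yau property, announced separately in \cite[Remark~2.4]{dvl1}, is not part of the theorem and does not follow from its hypotheses. These hold for $N_1=N_2=1$ and $R=-1$, where the only relation is the symmetric tensor $x_1\ot x_2+x_2\ot x_1$. But an algebra defined by one nondegenerate quadratic relation is Calabi--Yau only if that relation is antisymmetric, as recalled in \cite{bp11}.
\end{rema}

\appendix

\section{Quadratic algebras and Koszul complexes}\label{app}

We recall the standard definitions \cite{pp05}. Let $E$ be a finite-dimensional vector space with basis $(x^c)$ and dual basis $(\theta_c)$. For a subspace $I\subset E\ot E$, put $\ca=T(E)/(I)$ and $\ca^!=T(E^*)/(I^\perp)$, where tensors are paired factor by factor, in the same order. With the subspaces $I_i\subset E^{\ot n}$ defined as in the text, the component $\ca_n$ and the dual $\ca^{!*}_n$ of $\ca^!_n$ are
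$$
\ca_n=E^{\ot n}\Big/\sum_i I_i,\qquad \ca^{!*}_n=\bigcap_i I_i\ \subset E^{\ot n}.
$$
The \emph{Poincar\'e series} is $P_\ca(t)=\sum_n\dim(\ca_n)\,t^n$, and \emph{polynomial growth} means that $\dim\ca_n$ is bounded by a polynomial in $n$.

The \emph{left Koszul complex} $K(\ca)$ has $\ca\ot\ca^{!*}_n$ in degree $n$. Its differential $b$ is the restriction of
$$
a\ot(y_1\ot\dots\ot y_n)\mapsto ay_1\ot(y_2\ot\dots\ot y_n).
$$
The \emph{right Koszul complex} $\widetilde K(\ca)$ has $\ca^{!*}_n\ot\ca$ in degree $n$. Its differential $\tilde b$ is the restriction of
$$
(y_1\ot\dots\ot y_n)\ot a\mapsto(y_1\ot\dots\ot y_{n-1})\ot y_na .
$$
Both preserve the total degree, that is, the sum of the degrees of the two factors. The complex $L(\ca)=\Hom_\ca(K(\ca),\ca)$ has $\ca^!_n\ot\ca$ in degree $n$, and we call its differential $b'$. For $u\in\ca^!_n$, for $f\in\ca^{!*}_n$ viewed as a linear form on $\ca^!_n$, and for $a\in\ca$, these definitions read
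\begin{equation}\label{diff}
b'(u\ot a)=\theta_c u\ot x^c a,\qquad
\tilde b(f\ot a)=f(\,\cdot\;\theta_c)\ot x^c a .
\end{equation}

The algebra $\ca$ is \emph{Koszul} if $K(\ca)$ has no homology in positive degrees, so that it resolves the trivial module $\IC$. The global dimension of a connected graded algebra equals the projective dimension of its trivial module \cite{ca58}. When this is a finite number $D$, the algebra is \emph{Gorenstein} if $\Ext^n_\ca(\IC,\ca)$ is $\IC$ for $n=D$ and $0$ for $n\ne D$.

For the polynomial algebra $\ca=S(E)$, the space $\ca^{!*}_n$ consists of the antisymmetric tensors. So $K(S(E))=S(E)\ot\Lambda(E)$ is the space of polynomial differential forms, and $b$ is contraction with the Euler vector field. With $\dd$ the ordinary exterior derivative, $b\dd+\dd b$ is multiplication by the total degree. The complex is therefore exact in every positive total degree, and in total degree $0$ it is $\IC$. Reversing the order of the tensor factors gives the same conclusion for $\widetilde K(S(E))$.

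\end{document}
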